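# The exact price of adding parameters of interest over time in two-phase sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

A phase 2 validation sample is often enlarged to answer questions that played no part in its original design. Existing optimal allocations for multiple parameters require the whole list of parameters in advance. We determine exactly what is lost when that list is revealed over $T$ waves and each wave's precision targets must be met before the next are known. In the worst case, the total sample size exceeds that of a planner who knew every question by an explicit factor $\rho_T$. We have $\rho_2=9/8$, $\rho_3=(1+\sqrt2)/2$ and $2-\rho_T\sim2(\pi/T)^{2/3}$. The factor is always below 2 and does not depend on the number of strata or parameters. It is attained by a cumulative form of prioritized A-optimal allocation, and no adaptive design, combined with any estimator, guarantees a smaller one. By contrast, the exact worst-case loss of sequential Neyman allocation grows like $\sqrt{T/8}$. The guarantee covers inverse probability weighted and generalized raking estimators under any convex monotone variance criterion, and it holds asymptotically when variances are estimated from a pilot. For D-optimality with an unrestricted number of waves, the sharp factor among allocation rules is $e$.

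## 1 Introduction

Studies based on electronic health records commonly validate error-prone variables in a subsample of the cohort. Validation is expensive, but a validated record can serve many analyses. The subsample therefore tends to become a shared resource, to which records are added as new questions arise. A record that has been reviewed cannot be exchanged for one that would have been more useful to a later question.

For one parameter, the design problem is well understood. The allocation of Neyman (1934), or its integer form (Wright, 2017), is applied to influence functions for inverse probability weighted (IPW) estimators. For generalized raking (GR) estimators it is applied to their residuals (Breslow et al., 2009; Chen and Lumley, 2022). Unknown variances can be learned over several waves (McIsaac and Cook, 2015). Zhao (2023) gives a competitive analysis of this learning problem, and Kluger and Bates (2026) develop inference after multiwave sampling.

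For several parameters, one can minimize cost subject to variance constraints (Chromy, 1987; Bethel, 1989), minimize a weighted sum of variances (Rivera-Rodriguez et al., 2022), or use a maximin criterion (Wang et al., 2023). All of these require the parameters to be listed before sampling starts. The alternative is to proceed one parameter at a time, as Shepherd et al. (2023) did for two childhood outcomes. Yang et al. (2025) compared this sequential strategy with a simultaneous strategy and with prioritized A-optimality. In their simulations the differences were modest and usually favored A-optimality. This leaves two questions. How large can the loss from sequential planning be? How much of it is unavoidable when later parameters are unknown?

In this paper we answer both questions exactly. We give a rule whose total sample size after $T$ waves is at most $\rho_T<2$ times the size needed with full foresight. We prove that no procedure has a better guarantee. We also find the exact worst-case losses of the sequential and simultaneous strategies, and show that both are unbounded.

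We know of no earlier treatment of this design problem. Taking a union of samples designed for separate objectives (Cohen, 2015) gives an immediate bound of $T$. The problem can also be viewed as online covering, for which the general theory gives a factor of order $\log K$ with $K$ strata, and this order is sharp for general covering constraints (Buchbinder and Naor, 2009). The reciprocal form of sampling variances is what permits a constant.

Our proofs borrow several ideas. The comparison through Lagrange multipliers follows the online primal–dual method. Wave-dependent regularization was used for multistage matching by Feng and Niazadeh (2022). The square root of a cumulative sum is familiar from adaptive step sizes (Auer et al., 2002; Duchi et al., 2011). The lower bounds use nested instances in the manner of Karp et al. (1990). The limiting constants 2 and $e$ are those of the harmonic and geometric mean inequalities of Knopp (1928) and Carleman.

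Section 2 reviews designs for parameters known in advance. Section 3 presents the results, Section 4 gives numerical values and an example, and Section 5 discusses their scope. Proofs are in the Supplemental Materials.

## 2 Optimal two-phase designs for parameters known in advance

### 2.1 Design-based estimators

A phase 1 cohort of size $N$ is divided into $K$ strata with sizes $N_k$ and population proportions $p_k$. Phase 2 takes a simple random sample of size $n_k$ from stratum $k$. We write $n=(n_1,\dots,n_K)$, $|n|=\sum_kn_k$ and $1/n=(1/n_1,\dots,1/n_K)$.

Suppose a vector parameter has a full-data estimator with influence function $h$. Under standard conditions, the large-sample covariance of its IPW or GR estimator is

$$
\Sigma(n)=B+\sum_{k=1}^K\frac{p_k^2V_k}{n_k},\qquad B=\frac1N\Big\{\operatorname{var}(h)-\sum_{k=1}^Kp_kV_k\Big\}. \tag{1}
$$

For IPW, $V_k$ is the covariance of $h$ within stratum $k$. For GR, it is the within-stratum covariance of the residual from the least squares regression of $h$ on the raking variables (Breslow and Wellner, 2007; Breslow et al., 2009; Saegusa and Wellner, 2013). In both cases $B$ and the $V_k$ are positive semidefinite. For a scalar parameter we write $\sigma_k^2$ for $V_k$.

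### 2.2 Neyman and A-optimal allocation

For a scalar parameter and a fixed total, Neyman allocation takes $n_k\propto p_k\sigma_k$. For $P$ parameters with priority weights $\lambda_j$, the weighted sum of variances is minimized by

$$
n_k\propto p_k\Big(\sum_{j=1}^P\lambda_j\sigma_{jk}^2\Big)^{1/2}. \tag{2}
$$

This is the prioritized A-optimal allocation of Yang et al. (2025). Apart from bounds on stratum sample sizes, the cheapest allocation meeting $P$ variance targets also has this form. Its weights are Lagrange multipliers, and each depends on all $P$ targets (Chromy, 1987; Bethel, 1989).

## 3 Considerations for parameters that arrive over time

### 3.1 Setup

We assume that validating a record supplies the variables needed for every parameter. An allocation is a real vector with $m_k\le n_k\le N_k$, where the $m_k>0$ are prescribed minimum sizes. Rounding up preserves all precision targets and adds fewer than $K$ units in total.

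In wave $t=1,\dots,T$, a **requirement** is announced. It is a function $\phi_t:\mathbb R^K\to\mathbb R$ that is convex and nondecreasing in each coordinate, with $\phi_t(1/N_1,\dots,1/N_K)<0$. An allocation $n$ meets the requirement if

$$
\phi_t(1/n)\le0 .
$$

By (1), this includes an upper bound on one variance, on any number of variances at once, on a weighted trace of $\Sigma(n)$, or on its largest eigenvalue. Each wave may concern different parameters, estimators and raking variables.

An **allocation rule** chooses cumulative allocations $m=n_0\le n_1\le\dots\le n_T$, where $n_t=(n_{t1},\dots,n_{tK})$. The allocation $n_t$ must meet requirement $t$, and it may depend only on $\phi_1,\dots,\phi_t$. Our benchmark is the **clairvoyant size**

$$
n_t^*=\min\{|z|:\ z\text{ is an allocation meeting requirements }1,\dots,t\}.
$$

Unequal validation costs $c_k$ are covered by replacing $n_k$ with $c_kn_k$. If different waves call for different strata, one can treat each unit as its own stratum and read $n_k\in(0,1]$ as an inclusion probability. Poisson sampling with one permanent random number per unit then gives nested samples, whose variances are again affine in $1/n$.

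### 3.2 Simple strategies

We first evaluate the two strategies of Yang et al. (2025) that rely on separate Neyman allocations. In this subsection only, we drop the bounds $m_k$ and $N_k$ and consider the part of each variance that depends on $n$.

The **simultaneous** strategy knows all $P$ parameters. It splits the budget among them and adds the resulting Neyman allocations. The **sequential** strategy faces one requirement $\sum_ka_{tk}/n_k\le1$ per wave, with $a_{tk}\ge0$, and makes the cheapest addition to the existing sample. That is,

$$
n_{tk}=\max\{n_{t-1,k},\ \ell_t\sqrt{a_{tk}}\},
$$

with $\ell_t\ge0$ as small as the requirement permits.

**Proposition 1.**

(a) Suppose the simultaneous strategy uses the best possible split. The worst-case ratio of its weighted sum of variances to that of the A-optimal allocation is exactly
$$
\frac{(1+\sqrt P)^2}{4\sqrt P}.
$$

(b) Let $s_0=1$ and $s_{j+1}=s_j+1/s_j$. The worst-case value of $|n_T|/n_T^*$ for the sequential strategy is exactly
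$$
G_T=\frac{2+s_T}{4}\sim\sqrt{T/8}.
$$

Thus no choice of split gives the simultaneous strategy a bounded loss, even though it knows every parameter in advance.

### 3.3 Cumulative A-optimal allocation

Our rule keeps the priority weights of earlier waves and chooses only the new one. It uses constants $0<v_1\le v_2\le\dots\le1$, specified below. With one scalar parameter per wave, it is

$$
n_{tk}=\min\Big\{N_k,\ \max\Big\{n_{t-1,k},\ \frac{p_k}{v_t}\Big(\sum_{j\le t}\lambda_j\sigma_{jk}^2\Big)^{1/2}\Big\}\Big\}, \tag{3}
$$

where $\lambda_t\ge0$ is the smallest value that meets requirement $t$. The sample is topped up toward an allocation of the form (2), and $\lambda_t$ is found by a one-dimensional search.

For general requirements, start from $S_{0k}=0$ and let $n_t$ solve

$$
\text{minimize }\sum_k\Big(v_t^2n_k+\frac{S_{t-1,k}}{n_k}\Big)\quad\text{subject to }\ n_{t-1,k}\le n_k\le N_k,\quad\phi_t(1/n)\le0. \tag{4}
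$$

This is a convex program in $1/n$ that satisfies Slater's condition. The Kuhn–Tucker theorem (Rockafellar, 1970, Section 28) gives a multiplier $\lambda_t\ge0$ with $\lambda_t\phi_t(1/n_t)=0$ and a subgradient $g_t\ge0$ of $\phi_t$ at $1/n_t$ such that

$$
A_{tk}=\lambda_tg_{tk},\qquad S_{tk}=S_{t-1,k}+A_{tk},\qquad n_{tk}=\min\big\{N_k,\max\{n_{t-1,k},\sqrt{S_{tk}}/v_t\}\big\}. \tag{5}
$$

These formulas define $S_{tk}$ for the next wave, and they reduce to (3) in the scalar case. The second term in (4) rewards further precision for earlier parameters, although their targets have already been met. The sequential strategy omits this term.

**Lemma 2.** For each $T\ge1$ there is a unique $\rho=\rho_T\in[1,2)$ for which the equations

$$
v_t(1-x_t)=\frac1{2\rho},\qquad x_{t-1}^2=v_t(2x_t-v_t),\qquad t=1,\dots,T, \tag{6}
$$

have a solution with $0=x_0<x_1<\dots<x_T$ and $v_T=1$. The solution satisfies $0<v_1<\dots<v_T$ and $x_t<v_t$ for $t\ge1$. Moreover,

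$$
\rho_1=1,\qquad\rho_2=\frac98,\qquad\rho_3=\frac{1+\sqrt2}2,\qquad 2-\rho_T\sim2\Big(\frac\pi T\Big)^{2/3}\ \text{ as }T\to\infty .
$$

**Theorem 3.** Consider any strata and any sequence of requirements.

(a) With $v_1,\dots,v_T$ from Lemma 2, the rule (4)–(5) satisfies $|n_t|\le\rho_T\,n_t^*$ for every $t\le T$.

(b) With $v_t=1/2$ for all $t$, it satisfies $|n_t|\le2n_t^*$ for every $t$. This version does not need to know the number of waves.

The theorem has a fixed-budget form. If wave $t$ comes with a budget in place of a target, raise $\lambda_t$ in (3) until that budget is spent. The same proof shows that no allocation with fewer than $|n_T|/\rho_T$ units matches all the variances so obtained.

### 3.4 A lower bound for all designs and estimators

One might hope to improve on $\rho_T$ by randomizing, by adapting to validated values, or by replacing design-based estimators with model-based or biased ones. None of these helps in the worst case, even in a normal model with known variances.

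Suppose the validated values in stratum $k$ are independent $\mathcal N(\mu_k,1)$, with $\mu\in\mathbb R^K$ unknown. Wave $t$ announces a set $I_t$ of strata and a target $\tau_t$ for estimating

$$
\theta_t=\frac1{|I_t|}\sum_{k\in I_t}\mu_k .
$$

The clairvoyant size is computed for the stratified mean, whose variance is $|I_t|^{-2}\sum_{k\in I_t}1/n_k$.

A **procedure** may select units one at a time, using randomization, all earlier observations and all announcements so far. It decides when to end each wave and then reports an arbitrary estimator $\hat\theta_t$. It is **valid** for a family of announcement sequences if $E_\mu(\hat\theta_t-\theta_t)^2\le\tau_t$ for every $t$, every $\mu$ and every sequence in the family.

**Theorem 4.** For every $T$ and $\eta>0$ there are strata and a finite family of announcement sequences, all with the same clairvoyant size $n_T^*$, such that every valid procedure has

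$$
\sup_{\mu,\ \text{sequence}}E_\mu(\text{total number of validated units})\ \ge\ (\rho_T-\eta)\,n_T^* .
$$

The ratio $n_T^*/K$ can be made arbitrarily large, so rounding plays no role.

Theorems 3 and 4 identify $\rho_T$ as the exact minimax price of $T$ waves. Since $\rho_T\to2$, the price is exactly 2 when the number of waves is unrestricted.

### 3.5 Generalized raking with estimated variances

In practice the variances in (1) are unknown. One small pilot suffices for all waves, because it can be reanalyzed for each new parameter.

Let the cohort consist of $N$ independent and identically distributed units, with $K$ fixed and all $p_k>0$. Wave $t$ introduces a finite set $J_t$ of scalar parameters $\beta_j$, with variance targets $\tau_j/N$. These sets are fixed, but each is disclosed only in its own wave. Fix $\epsilon\in(0,1)$. For sampling fractions $f\in[\epsilon,1]^K$, put

$$
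W_j(f)=\operatorname{var}(h_j)+\sum_kp_k(1/f_k-1)\sigma_{jk}^2 .
$$

We make three assumptions.

1. For each $j$, $0<\operatorname{var}(h_j)<\tau_j$.
2. For nonrandom fractions $f^{(N)}\to f$ in $[\epsilon,1]^K$, stratified sampling of $\lceil f_k^{(N)}N_k\rceil$ units gives $\sqrt N(\hat\beta_j-\beta_j)\Rightarrow\mathcal N(0,W_j(f))$.
3. The quantities $p_k$, $\operatorname{var}(h_j)$ and $\sigma_{jk}^2$ have consistent nonnegative estimators based on a fully validated random sample.

Assumption 2 is the usual limit theorem for IPW or GR under a nonadaptive design, and the references following (1) give sufficient conditions.

Validate and set aside a pilot of $r_N$ units, where $r_N\to\infty$ and $r_N/N\to0$. Use it to form estimates $\hat p_k$ and $\hat W_j$. Apply (4)–(5) to the variables $\hat p_kf_k\in[\epsilon\hat p_k,\hat p_k]$, with requirements $\hat W_j(f)\le\tau_j$ for $j\in J_t$, and call the resulting fractions $f_t$. Order each stratum of the remaining cohort at random, once. By the end of wave $t$, validate its first $\lceil f_{tk}N_k\rceil$ units.

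**Theorem 5.** Let $F^*$ be the minimum of $\sum_kp_kf_k$ over all $f\in[\epsilon,1]^K$ with $W_j(f)\le\tau_j$ for every $j$. The total validated fraction, including the pilot, is at most $\rho_TF^*+o_p(1)$. At the end of wave $t$, every parameter introduced so far satisfies

$$
W_j(f_t)\le\tau_j+o_p(1),\qquad \frac{\sqrt N(\hat\beta_j-\beta_j)}{\hat W_j(f_t)^{1/2}}\Rightarrow\mathcal N(0,1).
$$

### 3.6 D-optimality

A bound on $\det\Sigma(n)$ need not be convex in $1/n$, but it is convex in $\log n$. Indeed, by (1) and the Cauchy–Binet formula, the determinant is a polynomial in $1/n$ with nonnegative coefficients. The requirements of Section 3.1 are also convex in $\log n$.

**Theorem 6.** Suppose each wave specifies a nonempty closed set of allocations that is convex in $\log n$ and is preserved when sample sizes increase. Let $n_t$ minimize
$$
\sum_k(n_k-n_{t-1,k}\log n_k)
$$
over this set. Then $n_t\ge n_{t-1}$ and $|n_t|\le e\,n_t^*$ for every $t$. No allocation rule achieves a smaller constant for all $K$ and $T$, even if every requirement is a bound on a determinant.

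## 4 Numerical comparison and example

Table 1 evaluates the exact worst-case factors with one parameter per wave. Sequential Neyman allocation is minimax for two waves and fails to be so from three waves onward. All factors are moderate for two or four parameters, which is in line with the small differences reported by Yang et al. (2025). Only the cumulative rule stays bounded as parameters accumulate.

**Table 1.** Worst-case loss relative to joint optimization. The last row measures the weighted sum of variances at a fixed budget and assumes that all parameters are known in advance.

| Strategy | $T=2$ | 3 | 4 | 5 | 6 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|
| Cumulative A-optimal | 1.125 | 1.207 | 1.268 | 1.316 | 1.356 | 1.465 | 2 |
| Sequential Neyman | 1.125 | 1.225 | 1.311 | 1.388 | 1.459 | 1.697 | $\infty$ |
| Simultaneous, best split | 1.030 | 1.077 | 1.125 | 1.171 | 1.214 | 1.370 | $\infty$ |

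For four waves, the constants in (3) are $(v_1,\dots,v_4)\approx(0.540,0.628,0.730,1)$.

The worst case for two waves already occurs with two strata of unit variance. The first study asks for the average of the two stratum means with variance $1/300$. The second asks for one of the two means, also with variance $1/300$. A clairvoyant planner takes 300 units from the stratum of the second study and 100 from the other, for a total of 400. Without foresight, the first wave must put at least 150 units in some stratum. If the second study concerns the other stratum, the total is at least $450=\tfrac98\cdot400$. By Theorem 3, no two-wave problem is worse than this one, however many strata and parameters it has.

## 5 Discussion

A validation sample can be built up for unforeseen questions at less than twice the cost of planning for all of them at the outset. This requires only a small change to existing allocation methods: the earlier priority weights are retained when a new one is chosen. The weights are determined by the precision targets, so investigators need not choose them or standardize their parameters.

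The factors are worst-case values. They do not imply that the cumulative rule is cheaper than sequential Neyman allocation on every dataset, and joint optimization remains preferable when all parameters are known.

Theorem 3 holds for every sequence of requirements, including sequences chosen after seeing earlier results. The inference in Theorem 5 is narrower, because it assumes that the parameters are not selected using the validation data and that design variances come from the pilot. Extending it to variances re-estimated at every wave is a natural next step. For D-optimality, our lower bound covers allocation rules only, and the exact factor for a fixed number of waves remains open.

# Supplemental Materials

## S1 Proof of Lemma 2

**Existence.** For $\rho\in[1,2]$ and $\xi\in[0,3/4]$, define $v(\xi)=1/\{2\rho(1-\xi)\}$ and

$$
Q(\xi)=v(\xi)\{2\xi-v(\xi)\}=\xi^2-\{v(\xi)-\xi\}^2=1-\frac1\rho-\{1-v(\xi)\}^2. \tag{S1}
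$$

Set $\xi_0=1-1/(2\rho)$ and $\xi_{j+1}=\sqrt{\max\{Q(\xi_j),0\}}$. The sequence is nonincreasing, and each term is continuous in $\rho$. Since $Q(0)<0$, it stays at zero once it reaches zero.

At $\rho=1$ we have $\xi_1=0$. At $\rho=2$, if $\xi\in[1/2,3/4]$ then $v(\xi)\in[1/2,1]$ and $Q(\xi)\ge1/4$, so $\xi_T\ge1/2$. Hence there is a largest $\rho\in[1,2]$ with $\xi_T=0$, and it is less than 2.

At this $\rho$ we have $Q(\xi_{T-1})\le0$, while $Q(\xi_{T-1})>0$ for all larger $\rho$. By continuity $Q(\xi_{T-1})=0$, which forces $\xi_{T-1}>0$. Thus $x_t=\xi_{T-t}$ and $v_t=v(x_t)$ solve (6), with $x_0=0$ and $v_T=1$.

Because $\rho<2$, we have $x(1-x)\le1/4<1/(2\rho)$, and so $v_t>x_t$. By (S1), $x_{t-1}<x_t$, and hence the $v_t$ increase strictly. These properties hold for any solution of the kind described in the lemma.

**Uniqueness.** Sections S2 and S3 prove Theorems 3(a) and 4 for any such solution. Suppose two solutions had $\rho<\rho'$. The rule for $\rho$, rounded up and combined with stratified means, would be a valid procedure using at most $\rho n_T^*+K$ units. This contradicts Theorem 4 for $\rho'$.

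**Small $T$.** Substitution in (6) verifies the following solutions.

- For $T=1$: $\rho=1$ and $x_1=1/2$.
- For $T=2$: $\rho=9/8$, $(x_1,x_2)=(1/3,5/9)$ and $v_1=2/3$.
- For $T=3$: $\rho=(1+\sqrt2)/2$, $(x_1,x_2,x_3)=(1-1/\sqrt2,\ \sqrt2-1,\ 2-\sqrt2)$ and $(v_1,v_2)=(2-\sqrt2,\ 1/\sqrt2)$.

**Large $T$.** Put $\delta=\sqrt{2/\rho_T}-1>0$ and $x^\circ=(1-\delta)/2$. Then

$$
d(x):=v(x)-x=\delta+\frac{(x-x^\circ)^2}{1-x},\qquad x_t^2-x_{t-1}^2=d(x_t)^2 .
$$

Summing over $t$ gives $T\delta^2\le x_T^2<1$. Therefore $\delta\to0$, $x^\circ\to1/2$ and $x_T\to3/4$.

Fix a small $\eta>0$ and take $T$ so large that $\delta\le\eta^2$. A step with $|x_t-x^\circ|>\eta$ has $d(x_t)\ge\eta^2$, so there are at most $\eta^{-4}$ such steps.

For every other step, $d(x_t)=O(\eta^2)$ and $x_t-x_{t-1}=\{1+O(\eta)\}d(x_t)^2$. On $[x_{t-1},x_t]$ we have $d'=O(\eta)$, so throughout that interval

$$
d(x_t)=\{1+O(\eta)\}\,d(x)=\{1+O(\eta)\}\{\delta+2(x-x^\circ)^2\}.
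$$

Each of these steps therefore contributes $1+O(\eta)$ to $\int\{\delta+2(x-x^\circ)^2\}^{-2}dx$.

By (S1), $Q$ is increasing on $[0,x_T]$. Thus $x_t>x^\circ+\eta$ implies $x_{t-1}\ge x^\circ+\eta-O(\eta^4)$, and the steps just considered cover $[x^\circ-\eta/2,\,x^\circ+\eta/2]$. The integral outside that interval is $O(\eta^{-3})$, and the integral over $\mathbb R$ is $\pi\delta^{-3/2}/(2\sqrt2)$. Hence

$$
T=\{1+O(\eta)\}\frac{\pi}{2\sqrt2}\,\delta^{-3/2}+O(\eta^{-4}).
$$

Letting $T\to\infty$ and then $\eta\to0$ gives $\delta\sim\frac12(\pi/T)^{2/3}$. Finally, $\rho_T=2/(1+\delta)^2$ gives $2-\rho_T\sim4\delta$. ∎

## S2 Proof of Theorem 3

The proof reduces to an inequality within a single stratum.

**Lemma S1.** Let $\rho\ge1$, $0<v_1\le\dots\le v_T\le1$, $x_0=0$ and $x_t\ge0$. Suppose that

$$
v_t(1-x_t)=\frac1{2\rho},\qquad x_{t-1}^2\le v_t(2x_t-v_t).
$$

For scalars $0<m\le N$ and $A_1,\dots,A_T\ge0$, put $n_0=m$ and

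$$
S_t=\sum_{j\le t}A_j,\qquad n_t=\min\{N,\max\{n_{t-1},\sqrt{S_t}/v_t\}\},\qquad L_t=\sum_{j\le t}\frac{A_j}{n_j}.
$$

Then for every $t$ and every $z\in[m,N]$,

$$
\frac{n_t}\rho+L_t\le z+\frac{S_t}z. \tag{S2}
$$

*Proof.* Suppose first that $\sqrt{S_j}/v_j\le N$ for all $j\le t$, so that $n_j\ge\sqrt{S_j}/v_j$. We claim that

$$
L_j\le2x_j\sqrt{S_j}\qquad(j\le t). \tag{S3}
$$

This is clear if $S_j=0$. Otherwise put $q=\sqrt{S_{j-1}/S_j}$. By induction and maximization over $q$,

$$
\frac{L_j}{\sqrt{S_j}}\le2x_{j-1}q+v_j(1-q^2)\le\frac{x_{j-1}^2}{v_j}+v_j\le2x_j .
$$

Note also that $\sqrt{S_t}\le v_tn_t\le n_t$.

If $n_t=m$, the left side of (S2) is at most $m+S_t/m$. This is at most $z+S_t/z$, because $z\ge m\ge\sqrt{S_t}$.

If $n_t>m$, let $j$ be the first index with $n_j=n_t$. Then $n_t=\sqrt{S_j}/v_j$, so

$$
\frac{n_t}\rho=2(1-x_j)\sqrt{S_j},\qquad L_t-L_j=\frac{S_t-S_j}{n_t}\le2\big(\sqrt{S_t}-\sqrt{S_j}\big).
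$$

Adding these to (S3) gives $n_t/\rho+L_t\le2\sqrt{S_t}\le z+S_t/z$.

Now suppose that $j\le t$ is the first index with $\sqrt{S_j}/v_j>N$. Since the $v_i$ are nondecreasing, $S_{j-1}\le v_j^2N^2$. Reduce $A_j$ to $v_j^2N^2-S_{j-1}$, and set $A_i=0$ for $j<i\le t$. No $n_i$ with $i\le t$ changes, because $n_i=N$ for $i\ge j$ in both sequences. The modified sequence falls under the first case. Restoring the total amount $\Delta$ that was removed adds $\Delta/N$ to the left side of (S2) and $\Delta/z\ge\Delta/N$ to the right. ∎

The lemma applies to the constants of Lemma 2. It also applies to $\rho=2$ with $v_t=x_t=1/2$ for all $t\ge1$.

Let $z$ be any allocation meeting requirements $1,\dots,t$. For $j\le t$, the subgradient inequality and complementary slackness give

$$
\sum_kA_{jk}\Big(\frac1{z_k}-\frac1{n_{jk}}\Big)\le\lambda_j\{\phi_j(1/z)-\phi_j(1/n_j)\}\le0 .
$$

By (5), Lemma S1 applies in each stratum. Summing (S2) over strata yields

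$$
\frac{|n_t|}\rho\le|z|+\sum_{j\le t}\sum_kA_{jk}\Big(\frac1{z_k}-\frac1{n_{jk}}\Big)\le|z| .
$$

Minimizing over $z$ proves both parts of the theorem. ∎

## S3 Proof of Theorem 4

**An extremal profile.** Take a solution of (6) as in Lemma 2. Define $\zeta_T=1$, $M_1=1$ and

$$
\zeta_{t-1}=\frac{x_{t-1}}{v_t}\zeta_t,\qquad M_{t+1}=\frac{1-v_t}{1-x_t}M_t,\qquad w_t=M_t-M_{t+1},\qquad b_t=\frac{\zeta_t}{v_t}.
$$

Then $0=\zeta_0<\zeta_1<\dots<\zeta_T$ and $M_{T+1}=0$. The $w_t$ are positive and sum to one. We claim that

$$
\sum_{j\ge t}\frac{w_j}{\zeta_j}=\frac{M_t}{b_t},\qquad\sum_tw_tb_t=\rho\sum_tw_t\zeta_t. \tag{S4}
$$

The first identity is immediate for $t=T$. For $t<T$ we have $1/b_{t+1}=x_t/\zeta_t$, so

$$
\frac{M_t}{b_t}-\frac{M_{t+1}}{b_{t+1}}=\frac{M_tv_t-M_{t+1}x_t}{\zeta_t}=\frac{w_t}{\zeta_t}.
$$

The identity follows by telescoping.

For the second identity, put $A_t=\zeta_t^2-\zeta_{t-1}^2$ and $L_t=\sum_{j\le t}A_j/b_j$. By induction and (6),

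$$
L_t=2x_{t-1}\zeta_{t-1}+\frac{v_t(\zeta_t^2-\zeta_{t-1}^2)}{\zeta_t}=\zeta_t\Big(\frac{x_{t-1}^2}{v_t}+v_t\Big)=2x_t\zeta_t .
$$

Also $b_t/\rho=2(1-x_t)\zeta_t$, so $b_t/\rho+L_t=2\zeta_t$. The first identity in (S4) gives

$$
\sum_tw_tL_t=\sum_jA_j\frac{M_j}{b_j}=\sum_jA_j\sum_{t\ge j}\frac{w_t}{\zeta_t}=\sum_tw_t\zeta_t .
$$

Multiplying $b_t/\rho+L_t=2\zeta_t$ by $w_t$ and summing proves the claim.

**The announcements.** Choose positive integers $d_1,\dots,d_T$, and put $K_t=\sum_{j\ge t}d_j$ and $K=K_1$. For a scale $\Lambda\ge2/\zeta_1$, define $\bar b_t$ by

$$
\frac{K_t}{\bar b_t}=\sum_{j\ge t}\frac{d_j}{\Lambda\zeta_j}.
$$

By (S4) and continuity, taking each $d_t/K$ close enough to $w_t$ gives

$$
\sum_td_t\bar b_t\ge(\rho-\eta)\,\Lambda\sum_td_t\zeta_t. \tag{S5}
$$

Use $K$ strata, each with $m_k=2$ and a common integer size exceeding $\Lambda$. The family consists of all chains $\{1,\dots,K\}=I_1\supset\dots\supset I_T$ with $|I_t|=K_t$. The targets are $\tau_t=1/(K_t\bar b_t)$. Set $I_{T+1}=\emptyset$.

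The allocation $z_k=\Lambda\zeta_t$ for $k\in I_t\setminus I_{t+1}$ meets every target. Hence

$$
n_T^*\le\Lambda\sum_td_t\zeta_t. \tag{S6}
$$

By symmetry, $n_T^*$ is the same for all chains. The first target forces $n_T^*\ge K\bar b_1$, so $n_T^*/K\to\infty$ as $\Lambda\to\infty$.

**Arbitrary procedures.** Draw the chain uniformly at random. Independently, draw the $\mu_k$ independently from $\mathcal N(0,\gamma^2)$. Let $n_{tk}$ be the random number of units that the procedure has validated in stratum $k$ by the end of wave $t$.

The sampling and stopping decisions depend on $\mu$ only through the observed values, so they cancel from the posterior. Given the history through wave $t$, the $\mu_k$ are therefore independent normal variables with variances $1/(n_{tk}+\gamma^{-2})$. Validity, the Cauchy–Schwarz inequality and Jensen's inequality give

$$
\frac1{K_t\bar b_t}\ge E(\hat\theta_t-\theta_t)^2\ge\frac1{K_t^2}\,E\sum_{k\in I_t}\frac1{n_{tk}+\gamma^{-2}}\ge\frac1{E\sum_{k\in I_t}n_{tk}+K_t\gamma^{-2}} .
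$$

Thus $E\sum_{k\in I_t}n_{tk}\ge K_t(\bar b_t-\gamma^{-2})$.

Given the same history, $I_t\setminus I_{t+1}$ is a uniformly random subset of $I_t$ of size $d_t$. Therefore

$$
E\sum_{k\in I_t\setminus I_{t+1}}n_{tk}\ge d_t(\bar b_t-\gamma^{-2}).
$$

These sets are disjoint and sample sizes never decrease. So the expected total, averaged over $\mu$ and the chain, is at least $\sum_td_t\bar b_t-K\gamma^{-2}$. A supremum is at least an average. Letting $\gamma\to\infty$ and applying (S5) and (S6) completes the proof. ∎

## S4 Proof of Proposition 1

**Part (a).** Absorb the priority weights into $c_{jk}=\sqrt{\lambda_j}\,p_k\sigma_{jk}$. Put $X_k=\sum_jc_{jk}$ and $Y_k=(\sum_jc_{jk}^2)^{1/2}$, and discard strata with $Y_k=0$. The criterion is $\sum_kY_k^2/n_k$, whose minimum at total size $\nu$ is $(\sum_kY_k)^2/\nu$.

Give parameter $j$ a share of the budget proportional to $\sum_kc_{jk}$. Then $n_k\propto X_k$, and the ratio to the optimum is $E(r)E(1/r)$. Here $r_k=X_k/Y_k\in[1,\sqrt P]$, and expectations use weights proportional to $Y_k$. On this interval $r+\sqrt P/r\le1+\sqrt P$. The arithmetic–geometric mean inequality then gives Kantorovich's bound

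$$
E(r)E(1/r)\le\frac{(1+\sqrt P)^2}{4\sqrt P}.
$$

For sharpness, give each parameter $j$ a private stratum in which $c_{jk}=1$ and all other parameters have zero variance. Add one shared stratum with $c_{jk}=\sqrt P$ for all $j$. The optimum is $4P^2/\nu$.

Under any split $\nu_1+\dots+\nu_P=\nu$, private stratum $j$ receives $\nu_j/(1+\sqrt P)$ units and the shared stratum receives $\nu\sqrt P/(1+\sqrt P)$. The criterion is

$$
(1+\sqrt P)\Big(\sum_j\frac1{\nu_j}+\frac{P^2}{\nu\sqrt P}\Big)\ge\frac{P^2(1+\sqrt P)^2}{\nu\sqrt P},
$$

which gives the matching ratio.

**Part (b), upper bound.** Put $R_t=s_{T-t}$, so that $R_T=1$, $R_{t-1}=R_t+1/R_t$ and $4G_T=R_0+2$. We use the convention $0/0=0$.

Fix a stratum and suppress its index. Write $y_t=\ell_t\sqrt{a_t}$, $A_t=y_t^2/R_t$ and $S=\sum_tA_t$. We claim that

$$
n_T+\sum_t\frac{A_t}{n_t}\le2\sqrt{G_TS}. \tag{S7}
$$

Let $y_j=\max_ty_t$, which we may assume positive. For $t>j$ we have $n_t=y_j$. The left side minus the right side is thus convex in $(y_t^2)_{t>j}\in[0,y_j^2]^{T-j}$. It suffices to treat the case where each later $y_t$ is $0$ or $y_j$. Taking $j$ to be the last maximizing index, we may assume that $y_t=0$ for $t>j$.

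Since $n_t\ge y_t$, the Cauchy–Schwarz inequality bounds the left side of (S7) by

$$
y_j+\sum_{t\le j}\frac{y_t}{R_t}\le\sqrt S\Big(R_j+2+\sum_{t\le j}\frac1{R_t}\Big)^{1/2}=\sqrt{S(R_0+2)} .
$$

This proves (S7).

Let $z$ meet all the requirements. Requirement $t$ holds with equality at $n_t$ whenever $\ell_t>0$, so

$$
\sum_k\frac{A_{tk}}{n_{tk}}=\frac{\ell_t^2}{R_t}\ge\sum_k\frac{A_{tk}}{z_k}.
$$

Use $2\sqrt{G_TS}\le G_Tz_k+S/z_k$ in (S7) and sum over strata. This gives $|n_T|\le G_T|z|$.

**Part (b), sharpness.** Take $T$ strata. Put $M_1=1$, $w_t=M_t/R_t^2$ and $M_{t+1}=M_t-w_t$, so that $M_{T+1}=0$. Define

$$
u_{tk}=\begin{cases}0,&k<t,\\1+R_t,&k=t,\\1,&k>t,\end{cases}\qquad a_{tk}=\frac{w_k^2u_{tk}^2}{\sum_iw_iu_{ti}} .
$$

By induction, the sequential strategy gives $n_{tk}=w_ku_{tk}$ for $k\ge t$. Its final size is $\sum_tw_t(1+R_t)$. The identity

$$
w_tR_t=\tfrac12(M_tR_{t-1}-M_{t+1}R_t)
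$$

telescopes, so this size equals $1+R_0/2=2G_T$.

The allocation $z_k=2w_k$ has total size 2. It meets requirement $t$ exactly when $w_t(R_t^2-1)\le M_{t+1}$, and this holds with equality. The ratio is therefore at least $G_T$.

Finally, $s_{j+1}^2=s_j^2+2+s_j^{-2}$ gives $s_T^2\sim2T$. ∎

## S5 Proof of Theorem 5

By Assumption 3, $\hat W_j\to W_j$ in probability, uniformly on $[\epsilon,1]^K$. By Assumption 1, a census strictly meets every estimated requirement with probability tending to one. On that event the rule is well defined, and otherwise we take a census. The rule ensures $\hat W_j(f_t)\le\tau_j$, which gives $W_j(f_t)\le\tau_j+o_p(1)$.

Let $f^*$ attain $F^*$ and fix $\eta\in(0,1)$. By convexity, $f^\eta=(1-\eta)f^*+\eta(1,\dots,1)$ satisfies $W_j(f^\eta)<\tau_j$ for every $j$. It therefore meets all estimated requirements with probability tending to one. On this event, Theorem 3 gives

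$$
\sum_k\hat p_kf_{Tk}\le\rho_T\sum_k\hat p_kf_k^\eta\le\rho_T(F^*+\eta)+o_p(1).
$$

The validated fraction differs from the left side by $o_p(1)$. Since $\eta$ is arbitrary, the bound on the validated fraction follows.

Assumption 2 and compactness of $[\epsilon,1]^K$ imply that the distribution function of $\sqrt N(\hat\beta_j-\beta_j)/W_j(f)^{1/2}$ converges to the standard normal one, uniformly over nonrandom $f$. Otherwise, a convergent subsequence of fractions would contradict that assumption.

Conditional on the pilot, $f_t$ is nonrandom. The remaining cohort is an independent sample of size $N-r_N\sim N$, and its validated units form a stratified simple random sample. The uniform convergence therefore applies conditionally, and hence unconditionally. Slutsky's lemma allows $W_j$ to be replaced by $\hat W_j$. ∎

## S6 Proof of Theorem 6

The objective is strictly decreasing in $n_k$ for $n_k<n_{t-1,k}$, and increasing a sample size preserves feasibility. Hence $n_t\ge n_{t-1}$.

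The problem is convex in $\log n$. For any $z$ meeting requirements $1,\dots,t$, its first-order condition gives

$$
\sum_k(n_{jk}-n_{j-1,k})\log\frac{n_{jk}}{z_k}\le0\qquad(j\le t).
$$

Since the logarithm is increasing, summing over $j$ shows that

$$
\sum_k\int_{m_k}^{n_{tk}}\log(s/z_k)\,ds\le0 .
$$

As $m_k\le z_k$, this remains true when the lower limits are replaced by zero. Thus

$$
\sum_k\{n_{tk}\log(n_{tk}/z_k)-n_{tk}\}\le0 .
$$

The inequality $x\log x\ge2x-e$, applied to $x=n_{tk}/z_k$, now gives $|n_t|\le e|z|$.

For sharpness, take $T=K$ large strata with unit variances and $m_k=2$, and fix $\Lambda\ge2K$. Start with all strata active. When $j$ strata are active, require the covariance matrix of their $j$ sample means to have determinant at most $j!/\Lambda^j$. Equivalently, the product of their sample sizes must be at least $\Lambda^j/j!$.

Any allocation rule must then give some active stratum at least $\Lambda(j!)^{-1/j}$ units. Make that stratum inactive and continue. A clairvoyant planner meets every requirement by giving $\Lambda/j$ units to the stratum that is removed when $j$ are active. The ratio of total sizes is therefore at least

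$$
\frac{\sum_{j\le K}(j!)^{-1/j}}{\sum_{j\le K}1/j},
$$

which tends to $e$ because $(j!)^{-1/j}\sim e/j$. ∎
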